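# Big Cohen–Macaulay algebras from almost vanishing, without modifications or completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgharzadeh and Shimomoto proved that an algebra $B$ whose lower local cohomology is killed by all roots of a suitable element maps to a big Cohen–Macaulay algebra. We give a one-page proof of a stronger statement. Take the ring of all sequences in $B$, divide by the $\mathfrak m$-adically null sequences, and invert one element. The result is already a balanced big Cohen–Macaulay algebra. The proof uses only the basic properties of Čech and Koszul complexes.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian local ring of dimension $d$, and $B$ is a commutative $R$-algebra. An $R$-algebra $C$ with $C\ne\mathfrak mC$ is *big Cohen–Macaulay* if some system of parameters of $R$ is a regular sequence on $C$. It is *balanced* if every system of parameters is.

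**Theorem** (Asgharzadeh–Shimomoto [AS, Theorems 1.2 and 3.18]). *Let $c\in B$ be a non-zero divisor with roots $c_n\in B$ such that $c_n^n=c$ and $c_{kn}^k=c_n$ for all $k,n\ge1$. Suppose that $c_nH^i_{\mathfrak m}(B)=0$ for all $n$ and all $i\neq d$, and that*

$$c_\ell\notin\mathfrak mB\quad\text{for some }\ell. \tag{$*$}$$

*Then $B$ maps to a big Cohen–Macaulay $R$-algebra.*

Condition $(*)$ is not displayed in the statement in [AS]. There it is supplied by a value map $v\ge0$ on $B$, which the proof takes to be positive on $\mathfrak mB$ and finite at $c$. Since $\mathfrak m$ is finitely generated, such a map has a positive lower bound on $\mathfrak mB$. As $v(c_n)=v(c)/n\to0$, condition $(*)$ follows. The condition cannot be dropped or weakened to $B\ne\mathfrak mB$; see Example 1 in §4.

### Previous proofs

The proof in [AS] shows that parameters are quasi-regular on the ideal $\bigcup c_nB$, hence regular on its completion. It transfers this information to $\widehat B$ and then applies Hochster's partial algebra modifications with degree bounds [Ho].

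Gabber later replaced modifications by a localization of a product of copies of the algebra [Ga], [GR, §17.5]. See [Do, §6.5] for an exposition and [CLMST] for a version in which a single sequence is inverted. The shortest proof that I know how to assemble from the literature uses his method and has four steps.

1. Pass from annihilators of local cohomology to annihilators of Koszul homology.
2. Invert the sequence $(c_n)$ in $\prod_nB$. The resulting ring $G$ has no higher Koszul homology on a system of parameters $\underline x$, and $G\ne\mathfrak mG$.
3. Apply the theorem that Koszul-acyclic sequences are quasi-regular, meaning that $\operatorname{gr}_{(\underline x)}G$ is a polynomial ring over $G/(\underline x)G$ on the initial forms of the $x_i$.
4. Apply the theorem that a quasi-regular sequence becomes regular on the completion [BS], [BH, Theorem 8.5.1]. A further argument shows that the completion is balanced [BH, Corollary 8.5.3].

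One cannot stop after step 2. Under a hypothesis on local cohomology alone, every parameter may be a zero divisor on $G$ (Example 2).

### What is new

Let $P=\prod_{n\ge1}B$, a $B$-algebra through the diagonal. Let $N\subseteq P$ be the ideal of *null sequences*: those $(b_n)$ such that, for every $t$, we have $b_n\in\mathfrak m^tB$ for all $n\gg0$.

**Theorem A.** *Let $\gamma=(c_1,c_2,\dots)$ be any sequence in $B$ such that*

* **(a)** *$c_nH^i_{\mathfrak m}(B)=0$ for all $n$ and all $i<d$;*
* **(b)** *for each $r\ge1$, we have $c_n^r\notin\mathfrak mB$ for infinitely many $n$.*

*Then the $B$-algebra*

$$C=(P/N)[1/\gamma]$$

*is a balanced big Cohen–Macaulay $R$-algebra.*

This contains the theorem of [AS]. Indeed, $c_{k\ell}^{\,r}$ divides $c_\ell$ for all $k\ge r$, so $(*)$ implies (b). Theorem A needs no roots, no non-zero divisor and no value map.

The new point is that **dividing by $N$ removes steps 3 and 4, including the separate argument for balancedness**. The completion $\widehat B$ is the ring of Cauchy sequences modulo null sequences, and $P/N$ is obtained by omitting the word "Cauchy". In $\widehat B$, an ideal extended from $R$ need not be closed. In $P/N$, membership in such an ideal can be tested modulo powers of $\mathfrak m$, simply by working term by term. This reduces regularity to a statement about full systems of parameters, which is what local cohomology controls.

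The other ingredients are known. Inverting $\gamma$ is Gabber's idea. The lemma in §2 is step 1 above, a standard estimate of the kind due to Roberts and Schenzel (cf. [BH, §8.1]), and we include its proof. The rearrangement in (3) is familiar from deductions of the monomial conjecture, as in [RSS, Proposition 1.3]. The ring $P/N$ is an ultrafilter-free analogue of Schoutens's catapower [Sc].

## 2. Proof of Theorem A

We write $H_j(\underline y;-)$ for Koszul homology.

**Lemma.** *Suppose that $a\in B$ kills $H^i_{\mathfrak m}(B)$ for all $i<d$. Let $\underline y=y_1,\dots,y_d$ be a system of parameters, fix $k$, and put $Q=(y_j: j\ne k)$. If $b\in B$ and $y_kb\in QB$, then $a^db\in QB$.*

*Proof.* Let $B=D^0\to D^1\to\dots\to D^d$ be the Čech complex of $B$ on $\underline y$, with differential $\partial$. Put $L^i=D^i/\partial D^{i-1}$, so that $L^0=B$. For $0\le i<d$ there are exact sequences of $B$-modules

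$$0\to H^i_{\mathfrak m}(B)\to L^i\to\partial D^i\to0,\qquad 0\to\partial D^i\to D^{i+1}\to L^{i+1}\to0 .$$

The module $D^{i+1}$ has no Koszul homology, because some $y_j$ acts bijectively on each of its summands. The long exact sequences therefore give an exact sequence

$$H_{i+1}(\underline y;H^i_{\mathfrak m}(B))\longrightarrow H_{i+1}(\underline y;L^i)\longrightarrow H_{i+2}(\underline y;L^{i+1}). \tag{1}$$

The left term is killed by $a$, and the right term is zero when $i=d-1$. By descending induction, $a^{d-i}$ kills the middle term. In particular, $a^dH_1(\underline y;B)=0$.

Now $b$ is the $k$-th coordinate of a relation on $\underline y$ with coefficients in $B$. Hence $a^db$ is the $k$-th coordinate of a $B$-linear combination of the trivial relations $y_ie_j-y_je_i$, and so lies in $QB$. ∎

*Proof of Theorem A.* For an ideal $I\subseteq R$, put

$$N(I)=\{\,b\in P:\ \text{for every } t,\ \ b_n\in(I+\mathfrak m^t)B\ \text{ for all } n\gg0\,\}.$$

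**Quotients.** We claim that $N(I)=IP+N$. The inclusion $\supseteq$ is clear. Given $b\in N(I)$, let $t_n$ be the largest $t\in\{0,\dots,n\}$ with $b_n\in(I+\mathfrak m^t)B$. Write $b_n=u_n+w_n$ with $u_n\in IB$ and $w_n\in\mathfrak m^{t_n}B$. Then $(u_n)\in IP$ because $I$ is finitely generated, and $(w_n)\in N$ because $t_n\to\infty$. This proves the claim, and so

$$C/IC=(P/N(I))[1/\gamma]. \tag{2}$$

**Properness.** The ideal $N(\mathfrak m)$ consists of the sequences that eventually lie in $\mathfrak mB$. By (b), it contains no power of $\gamma$. Hence $C/\mathfrak mC\ne0$ by (2).

**Regularity.** Let $x_1,\dots,x_d$ be any system of parameters, let $1\le k\le d$, and put $I=(x_1,\dots,x_{k-1})$. Suppose that $b\in P$ and $x_kb\in N(I)$.

Fix $t\ge1$ and put $Q=I+(x_{k+1}^t,\dots,x_d^t)$. The ideal $Q+(x_k^{t+1})$ contains $I$ and a power of $\mathfrak m$. So for all $n\gg0$ there is $z_n\in B$ with

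$$x_k\,(b_n-x_k^tz_n)\in QB. \tag{3}$$

Apply the Lemma with $a=c_n$ to the system of parameters $x_1,\dots,x_k,x_{k+1}^t,\dots,x_d^t$. It gives $c_n^d(b_n-x_k^tz_n)\in QB$. Therefore $c_n^db_n\in(I+\mathfrak m^t)B$ for all $n\gg0$.

Since $t$ was arbitrary, $\gamma^db\in N(I)$. Thus $\gamma^d$ kills the kernel of $x_k$ on $P/N(I)$. By (2), $x_k$ is a non-zero divisor on $C/IC$. ∎

This completes the proof of Theorem A, and hence of the theorem of [AS]. The remaining sections are complements.

## 3. Annihilators that depend on the cohomology class

Let $v:B\to\mathbb R\cup\{\infty\}$ satisfy $v(1)=0$ and $v(ab)\le v(a)+v(b)$. Following [RSS] and [AS], call a $B$-module *almost zero* if, for every $\varepsilon>0$, each of its elements is killed by some $s\in B$ with $v(s)<\varepsilon$.

Just before their Theorem 3.16, the authors of [AS] leave open whether this elementwise vanishing of local cohomology is enough for $B$ to map to a big Cohen–Macaulay algebra. Bhattacharyya [Bh] obtained a related existence result for local domains, using closure operations. Our argument handles the general case once we invert more sequences, as in Gabber's construction.

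**Theorem B.** *Suppose that $H^i_{\mathfrak m}(B)$ is almost zero for all $i<d$ and that $B/\mathfrak mB$ is not almost zero. Let*

$$S=\{(s_n)\in P:\ \limsup v(s_n)\le0\}.$$

*Then $C=S^{-1}(P/N)$ is a balanced big Cohen–Macaulay $R$-algebra.*

*Proof.* The set $S$ is multiplicative, and $C/IC=S^{-1}(P/N(I))$ as in (2). If $S$ met $N(\mathfrak m)$, then for every $\varepsilon>0$ the ideal $\mathfrak mB$ would contain an element of value less than $\varepsilon$. This would make $B/\mathfrak mB$ almost zero. So $C\neq\mathfrak mC$.

Almost zero modules are closed under submodules, quotients and extensions. Descending induction in (1) therefore shows that $H_1(\underline y;B)$ is almost zero for every system of parameters $\underline y$.

In the notation of the regularity step, suppose that $x_kb\in N(I)$. Relation (3) now shows that, for each $t\ge1$ and all $n\gg0$, there is $s\in B$ with

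$$v(s)<1/t\qquad\text{and}\qquad sb_n\in(I+\mathfrak m^t)B .$$

For each $n$, let $t_n$ be the largest $t\in\{1,\dots,n\}$ for which such an $s$ exists, and let $s_n$ be a corresponding element. For the finitely many $n$ with no such $t$, put $s_n=1$. Then $t_n\to\infty$, so $(s_n)\in S$ and $(s_nb_n)\in N(I)$. Hence $x_k$ is a non-zero divisor on $C/IC$. ∎

## 4. Two examples

Let $F$ be a field and $R=F[x,y]_{(x,y)}$, with fraction field $K$.

**Example 1: condition $(*)$ cannot be weakened to $B\ne\mathfrak mB$.** Let $V=F[x,y/x]_{(x)}\subseteq K$, a discrete valuation ring dominating $R$. Let $\mathfrak n$ be the maximal ideal of $\bigcup_nK[[T^{1/n}]]$. Put $B=V+\mathfrak n$, $c=T$ and $c_n=T^{1/n}$.

Then $B$ is a domain with $B/\mathfrak n=V$, so $B\ne\mathfrak mB$. Since $x$ acts bijectively on $\mathfrak n$, we have $H^i_{\mathfrak m}(B)\cong H^i_{\mathfrak m}(B/\mathfrak n)$ for all $i$. These modules are killed by every $c_n$.

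If $f,g$ is any system of parameters of $R$, then some power of $g$ lies in $fV$. So $g$ acts nilpotently on $C/fC$ for every $B$-algebra $C$, and it acts injectively only if $C=fC$. Thus $B$ maps to no big Cohen–Macaulay $R$-algebra.

**Example 2: the quotient by $N$ cannot be omitted.** Following [AS, Example 3.9], let $B=R\ltimes M$, where $M=\bigoplus_{\operatorname{ht}\mathfrak p=1}R_{\mathfrak p}/\mathfrak pR_{\mathfrak p}$. Put $c_n=1$ for all $n$.

On each summand of $M$, some element of $\mathfrak m$ acts bijectively. Hence $H^i_{\mathfrak m}(B)=H^i_{\mathfrak m}(R)=0$ for $i<2$. Also $B\ne\mathfrak mB$, so (a) and (b) hold. But every element of $\mathfrak m$ lies in a height one prime. It is therefore a zero divisor on $B$, and on $G=P[1/\gamma]=P$.
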